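\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\Large\bf The sharp inviscid limit to a contact discontinuity of arbitrary strength for the ideal gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study the one-dimensional Navier--Stokes--Fourier system for an ideal polytropic gas whose viscosity $\nu$ is at least a fixed multiple of the heat conductivity $\kappa$. We prove that the entropy $\E$ relative to a contact discontinuity satisfies $\E(t)\le C(\E(0)+\sqrt{\kappa t})$ for all times, with no restriction on the size of the jump or of the perturbation. The earlier estimate of Vasseur and Wang needed a pressure growing at least quadratically in the density. For well-prepared data we also obtain the exact asymptotics $\E(t)\sim c_*\sqrt{\kappa t}$ and identify the layer with the self-similar viscous contact wave. In particular, on the diffusive scale, a viscous contact wave of any strength attracts arbitrarily large perturbations as $t\to\infty$.

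\section{Introduction}

In Lagrangian coordinates, a viscous heat-conducting gas on $\R$ is governed by
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\tau_t-v_x=0,\\
&v_t+p_x=\nu\Big(\frac{v_x}{\tau}\Big)_x,\\
&\Big(e+\frac{v^2}2\Big)_t+(pv)_x=\kappa\Big(\frac{\theta_x}{\tau}\Big)_x+\nu\Big(\frac{vv_x}{\tau}\Big)_x .
\end{aligned}\right.
\end{equation}
The unknown $U=(\tau,v,\theta)$ consists of the specific volume, the velocity and the temperature, and $\kappa>0$, $\nu\ge0$ are constants. The pressure $p$, the internal energy $e$ and the entropy $s$ are related by $\theta\,ds=de+p\,d\tau$. The Euler system, obtained for $\kappa=\nu=0$, has the stationary contact discontinuity
\[
\bar U=(\bar\tau,0,\bar\theta)=
\begin{cases}U_L=(\tau_L,0,\theta_L),&x<0,\\ U_R=(\tau_R,0,\theta_R),&x>0,\end{cases}
\qquad p_L=p_R=:\bar p .
\]
The common velocity has been removed by Galilean invariance.

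The relative entropy method goes back to Dafermos \cite{Da} and DiPerna \cite{Di}. Serre and Vasseur \cite{SV} showed that it gives a contraction at $\bar U$ once it is weighted by $\bar\theta$. Vasseur and Wang \cite{VW} used this to prove the limit $\kappa\to0$ in \eqref{NS} for any jump and any $\nu\geq0$, with rate $\sqrt\kappa$ on bounded time intervals. They assume that the pressure behaves like $\tau^{-\gamma}$, $\gamma\ge2$, as $\tau\to0$. The three-dimensional results of Kang, Vasseur and Wang \cite{KVW} and of Faile, Lacroix-Violet and Vasseur \cite{FLV} require $\gamma>2$. None of these covers the ideal gas.

For the ideal gas, Ma \cite{M1,M2} constructed particular smooth solutions that converge to a strong contact discontinuity. The stability of the viscous contact wave was proved for small perturbations in \cite{HMX}, and for large ones by Huang and Wang \cite{HW} and Li and Liu \cite{LL}; these works assume a small jump. Gong, He, Liu and Wang \cite{GHLW} recently found the exact leading error of the inviscid limit in $\R^3$, for small jumps and small perturbations. Here we treat the ideal gas when the jump and the perturbation are both large.

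We consider two classes of state equations.
\begin{itemize}
\item[(I)] The ideal gas $p=R\theta/\tau$, $e=c_v\theta$, with any $R,c_v>0$. After rescaling $\theta,\tau,t$ we take $R=\bar p=1$. Then $\bar\tau=\bar\theta$ and $s=\log\tau+c_v\log\theta$. We write $c_p=c_v+1$.
\item[(II)] The gases of \cite{VW}: $p=p_e(\tau)+\theta p_{th}(\tau)$ and $e=-\int^\tau p_e+\int^\theta C_v$, where $C_v>0$, the functions $p_e,p_{th}\ge0$ are nonincreasing, and one of them behaves like $\tau^{-\gamma}$, $\gamma\ge2$, as $\tau\to0$. We also assume $p_\tau<0$.
\end{itemize}
Put $\rho=1/\tau$ and $H=e+v^2/2+\bar p\tau$. For a state $U'$ at rest with pressure $\bar p$, the weighted relative entropy is $\eta(U|U')=H-H'-\theta'(s-s')$. The functional of \cite{VW} and the entropy production are
\[
\E(t)=\int_\R\eta(U|\bar U)\,dx,\qquad
\sigma=\sigma_\kappa+\sigma_\nu=\frac{\kappa\rho\theta_x^2}{\theta^2}+\frac{\nu\rho v_x^2}{\theta}.
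\]
In case (I), with $\Phi(r)=r-1-\log r$,
\[
\eta(U|\bar U)=\bar\theta\,\Phi(\tau/\bar\theta)+c_v\bar\theta\,\Phi(\theta/\bar\theta)+v^2/2 .
\]

By a \emph{solution} we mean a distributional solution of \eqref{NS} such that, for each $T>0$, the functions $\tau,\theta$ lie between positive constants on $\R\times[0,T]$, $U-\bar U\in C([0,T];L^2)$, and $\theta_x,\nu v_x\in L^2(\R\times(0,T))$. If $\nu=0$ we also require $s_t\ge(\kappa\rho\theta_x/\theta)_x+\sigma$. These conditions only serve to justify the calculations, and no constant below depends on them. For the ideal gas with $\nu>0$, global solutions with large $H^1$ data are obtained by the method of Kazhikhov and Shelukhin \cite{KS}.

Our first result is the following estimate.

\begin{theorem}\label{T1}
Fix $\alpha>0$ and a contact discontinuity $\bar U$. Assume either {\rm(I)} and $\nu\ge\alpha\kappa$, or {\rm(II)} and $\nu\ge0$. Then every solution satisfies
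\[
\E(t)+\int_0^t\!\!\int_\R\sigma\le C\big(\E(0)+\sqrt{\kappa t}\big)\qquad\text{for all }t\ge0,
\]
where $C$ depends only on the gas, $\bar U$ and $\alpha$.
\end{theorem}

Let $\theta^c=\hat\theta(x/\sqrt{\kappa t})$ be the self-similar solution of
\begin{equation}\label{prof}
c_p\theta^c_t=\kappa(\log\theta^c)_{xx},\qquad\theta^c|_{t=0}=\bar\theta .
\end{equation}
For all $\theta_L,\theta_R>0$ the profile $\hat\theta$ exists, is smooth and monotone, and has Gaussian tails \cite{DP}. We set $U^c=(\theta^c,0,\theta^c)$.

\begin{theorem}\label{T2}
Assume {\rm(I)} and $\nu\ge\alpha\kappa$, and let $c_*=c_p\int_\R\bar\theta\,\Phi(\hat\theta/\bar\theta)\,dx$. Then
\[
\int_\R\eta(U|U^c)(x,t)\,dx=o(\sqrt{\kappa t}),\qquad \E(t)=(c_*+o(1))\sqrt{\kappa t}
\]
as $\E(0)/\sqrt{\kappa t}+\nu/t\to0$, uniformly with respect to $\kappa,\nu,t$ and the solution.
\end{theorem}

\begin{remark}
If $\theta_L\ne\theta_R$ then $c_*>0$, so for the ideal gas the rate in Theorem \ref{T1} is optimal in both $\kappa$ and $t$. Theorem \ref{T2} contains the inviscid limit ($t$ fixed, $\nu\to0$, $\E(0)=o(\sqrt\kappa)$) and the limit $t\to\infty$ for any fixed solution. In the second case the convergence is in relative entropy on the diffusive scale. We do not claim the uniform convergence known for weak waves.
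\end{remark}

\begin{remark}
In case {\rm(II)}, Theorem \ref{T1} makes the constant of \cite{VW} independent of time and of the $L^\infty$ norm of the data near $x=0$, and it allows any $\E(0)$. This part of the proof uses only the inequality \eqref{W}, so it applies to every weak solution that satisfies \eqref{W}. Remark \ref{R} lowers $\gamma\ge2$ to $\gamma\ge1$ for a power-law elastic pressure. The ideal gas with $\nu/\kappa\to0$ is not covered.
\end{remark}

The obstacle in case (I) is that $\eta$ controls only $\log\rho$, whereas the entropy flux across the layer involves $\int\rho$. We show that cold gas cannot sustain pressure without producing entropy. The tool is a two-point functional modeled on interaction functionals such as Bony's \cite{B}. Theorem \ref{T2} is a low Mach number limit in disguise (compare \cite{HWW}). As in M\'etivier and Schochet \cite{MS}, one must show that no sound is trapped in the layer, but here only entropy bounds are available.

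\section{Proof of Theorem \ref{T1}}

Write $\eta=\eta(U|\bar U)$, $G=\nu\rho v_x-p$, $q=\kappa\rho\theta_x$ and $J=q/\theta$. Then
\begin{equation}\label{bal}
H_t=((G+\bar p)v+q)_x,\qquad s_t=J_x+\sigma,\qquad J^2\le\kappa\rho\sigma,
\end{equation}
with $\ge$ in the second relation if $\nu=0$. All chain rules for solutions are justified by mollification in $x$. Fix $T>0$ and put
\[
M=\sup_{[0,T]}\E+\iint\sigma .
\]
Unless indicated otherwise, $\iint$ is taken over $\R\times(0,T)$. We may assume $M>0$.

Following \cite{VW}, we smooth the weight $\bar\theta$. Let $\Theta$ be Lipschitz in $x$, lie between $\theta_L$ and $\theta_R$, and equal $\bar\theta$ for $|x|\ge\ell$. By \eqref{bal}, the functional $\E_\Theta=\int[H-\bar H-\Theta(s-\bar s)]\,dx$ satisfies
\begin{equation}\label{W}
\E_\Theta(t)+\int_0^t\!\!\int\Theta\sigma\le\E_\Theta(0)+\int_0^t\!\!\int\big(\Theta_xJ-\Theta_t(s-\bar s)\big).
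\end{equation}
For $i=L,R$ we have
\[
\eta(U|U_i)=\frac{v^2}2+\int_{\tau_i}^\tau(\bar p-p(r,\theta_i))\,dr+\int_{\theta_i}^\theta C_v(r)\Big(1-\frac{\theta_i}r\Big)dr ,
\]
with $C_v=c_v$ in case (I). This gives $\tau+|s|\le C(1+\eta(U|U_i))$, so $1+\eta(U|U_L)$ and $1+\eta(U|U_R)$ are comparable. Up to a bounded function, $H-\Theta s$ is a convex combination of the two. Hence $c\E-C\ell\le\E_\Theta\le C\E+C\ell$. We let the width depend on the solution, taking $\ell=c_0M$ with a small constant $c_0\le1$. Then \eqref{W} yields
\begin{equation}\label{red}
M\le C\E(0)+C\sup_{t\le T}\int_0^t\!\!\int\big(\Theta_xJ-\Theta_t(s-\bar s)\big).
\end{equation}

In case (II), take $\Theta$ affine on $[-\ell,\ell]$. Since $\rho\le C(1+\eta)$,
\[
\iint|\Theta_xJ|\le\frac CM\Big(\kappa M\int_0^T\!\!\int_{-\ell}^\ell\rho\Big)^{1/2}\le C\sqrt{\kappa T},
\]
and the theorem follows.

From now on we assume (I) and $\nu\ge\alpha\kappa$. We shall often use
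\begin{equation}\label{Gp}
|G+p|\le\sqrt{\nu p\sigma},\qquad p\le-2G+\nu\sigma .
\end{equation}
The next two lemmas remain valid if $M$ is replaced by any larger number.

\begin{lemma}\label{L1}
For every interval $I$ of length $2M$, $\displaystyle\int_0^T\!\!\int_Ip\le CM(T+M+\nu)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off equal to $1$ on $I$, supported in the doubled interval, with $|\chi'|\le C/M$. Put $X=\int_{-\infty}^x\chi$ and $Y=\int_{-\infty}^x\chi\tau$. Their limits $X_\infty,Y_\infty$ are comparable to $M$; for $Y_\infty$ use $\tau+|\log\tau|\le C(1+\eta)$ and Jensen's inequality. The function $\Psi=XY_\infty-YX_\infty$ is supported in the doubled interval, and $Y_t=\chi v-\int_{-\infty}^x\chi'v$. Therefore $|\int v\Psi|\le CM^3$ and $|\int v\Psi_t|\le CM^2$. From $v_t=G_x$ and $\tau G=\nu\tau_t-\theta$ we get
\[
\frac d{dt}\int v\Psi=\int v\Psi_t-Y_\infty\int\chi G+X_\infty\int\chi(\nu\tau_t-\theta).
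\]
Integrate in time and apply \eqref{Gp}.
\end{proof}

Lemma \ref{L1} controls $\rho=p/\theta$ except where $\theta$ is small. The following lemma handles that region.

\begin{lemma}\label{L2}
Let $\delta\ge0$ and $\theta_\delta=\theta+\delta$. Let $z(\theta)\le1$ be the positive part of a smooth function, vanishing near $\theta_L$ and $\theta_R$, and let $y(\theta)\ge1$ be smooth. Let $m,n\le C_0M$. Suppose that $\int y\one_{\{z>0\}}dx\le m$ for $t\le T$, and that on $\{z>0\}$
\[
\theta_\delta^j|z^{(j)}|\le C_0,\quad\theta_\delta^j|y^{(j)}|\le C_0y\quad(j=1,2),\qquad\nu\kappa y^2/\theta_\delta\le n^2 .
\]
Put $\omega=z^4y^2/\theta_\delta$. Then, for $t\le T$ and every $\zeta(x)$ with $|\zeta|+M|\zeta'|\le1$,
\[
\iint\omega p\le C(m+n)^2\frac M\kappa,\qquad
\Big|\int_0^t\!\!\int\zeta\omega G\Big|\le Cm(m+n)\frac M\kappa ,
\]
where $C$ depends only on $C_0,c_v,\alpha$.
\end{lemma}

\begin{proof}
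Since $v_t=G_x$ and $c_v\theta_t=q_x+Gv_x$, a $C^2$ function $F(v,\theta)$ with bounded derivatives satisfies
\begin{equation}\label{chain}
\begin{aligned}
F_t&=\mathcal Q_x-\mathcal R,\qquad \mathcal Q=F_vG+F_\theta q/c_v,\\
\mathcal R&=G\big((F_{vv}-F_\theta/c_v)v_x+F_{v\theta}\theta_x\big)+q(F_{v\theta}v_x+F_{\theta\theta}\theta_x)/c_v .
\end{aligned}
\end{equation}
Let subscripts $1,2$ denote values at $x_1,x_2$, and define
\[
F=\frac{v_1-v_2}{(v_1-v_2)^2+\theta_1+\theta_2+2\delta}\cdot\frac{y_1y_2\,z_1^4z_2^4}{z_1^4+z_2^4},\qquad
\mathcal B=\int_{\R^2}\operatorname{sgn}(x_1-x_2)\,\zeta(x_1)F\,dx_1dx_2 ,
\]
with $F=0$ when $z_1z_2=0$. The function $F$ is $C^2$. On the diagonal, $F_{v_1}=-F_{v_2}=\omega/4$ and $F_{\theta_1}=F_{\theta_2}=0$. We apply \eqref{chain} in each variable and integrate by parts, approximating $\operatorname{sgn}$ by smooth odd functions. This gives
\begin{equation}\label{Bdot}
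\mathcal B'=-\int\zeta\omega G\,dx-\int_{\R^2}\operatorname{sgn}(x_1-x_2)\big[\zeta(x_1)(\mathcal R_1+\mathcal R_2)+\zeta'(x_1)\mathcal Q_1\big].
\end{equation}

Drop the subscript $1$ and put $w_2=y_2\one_{\{z_2>0\}}$. Direct differentiation gives
\[
|\partial_v^i\partial_\theta^jF|\le Cz^{4-j}y\,\theta_\delta^{-(1+i+2j)/2}\,w_2\qquad(i+j\le2).
\]
Because $\nu\ge\alpha\kappa$,
\[
|G|+\frac{|q|}{\sqrt\theta}\le p+C\sqrt{\nu p\sigma},\qquad
|v_x|+\frac{|\theta_x|}{\sqrt\theta}\le C\theta\sqrt{\frac{\sigma}{\kappa p}} .
\]
Consequently
\[
|\mathcal R_1|\le C\Big(\sqrt{\frac{\omega p\sigma}\kappa}+\frac{n\sigma}\kappa\Big)w_2,\qquad
|\mathcal Q_1|\le C\Big(\omega p+\frac{n^2\sigma}\kappa\Big)w_2,\qquad
|\mathcal B|\le\frac{Cm^2n}{\kappa},
\]
and the symmetric bound holds for $\mathcal R_2$. The quantity $P=\iint\omega p$ is finite, and \eqref{Bdot} implies
\begin{equation}\label{GP}
\Big|\int_0^t\!\!\int\zeta\omega G\Big|\le Cm\Big(\sqrt{\frac{PM}\kappa}+\frac{nM}\kappa\Big)+Cm\|\zeta'\|_\infty\Big(P+\frac{n^2M}\kappa\Big).
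\end{equation}
By \eqref{Gp}, $P\le2|\iint\omega G|+n^2M/\kappa$. Thus \eqref{GP} with $\zeta=1$ and Young's inequality give the first claim. Inserting it in \eqref{GP} gives the second.
\end{proof}

Let $L$ be large, and choose
\begin{equation}\label{par}
\theta_*=e^{-L},\quad z=\Big(1-\frac\theta{\theta_*}\Big)_+,\quad y=1,\quad m=\frac{CM}L,\quad n=\frac M{\sqrt L},\quad\delta=\frac{\nu\kappa}{n^2}.
\end{equation}
Suppose that $\delta\le\theta_*$. Since $\eta\ge cL$ on $\{\theta<\theta_*\}$, Lemma \ref{L2} applies with constants independent of $L$. With $\psi=\delta\omega=\delta z^4/(\theta+\delta)$, it gives
\begin{equation}\label{cold}
\iint\omega p\le\frac{CM^3}{\kappa L},\qquad
\frac1\nu\Big|\int_0^t\!\!\int\zeta\psi G\Big|\le\frac{CM}{\sqrt L}\big(\|\zeta\|_\infty+M\|\zeta'\|_\infty\big).
\end{equation}
The function $\psi$ is convex and nonincreasing, $\psi(0)=1$, and
\begin{equation}\label{psi}
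0\le(1-\psi)\rho\le\frac{Cp}{\theta+\delta}.
\end{equation}

We split $J=\psi J+(1-\psi)J$. For the first part, let $\Lambda(\theta)=\int_\theta^\infty\psi(r)\,dr/r$. For large $L$ we have $0\le\Lambda\le\Phi(\theta/\bar\theta)$. The temperature equation gives
\begin{equation}\label{Lam}
c_v\Lambda_t+(\psi J)_x=(\theta\psi'-\psi)\sigma_\kappa-\psi\frac{Gv_x}\theta\le-\frac{\psi G}\nu ,
\end{equation}
because $Gv_x/\theta=G(G+p)/(\nu p)\ge G/\nu$. Take $\Theta$ affine on $[-\ell,\ell]$ and multiply \eqref{Lam} by $\zeta=\max\Theta-\Theta\ge0$. We obtain
\begin{equation}\label{ultra}
\int_0^t\!\!\int\Theta_x\psi J\le C\E(0)-\frac1\nu\int_0^t\!\!\int\zeta\psi G\le C\E(0)+\frac{CM}{\sqrt L}.
\end{equation}
For the second part, use \eqref{cold} and \eqref{psi} where $\theta\le\theta_*/2$, and Lemma \ref{L1} elsewhere:
\[
\iint|\Theta_x(1-\psi)J|\le\frac CM\Big(\kappa M\int_0^T\!\!\int_{-\ell}^\ell(1-\psi)\rho\Big)^{1/2}
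\le\frac{CM}{\sqrt L}+C\sqrt{\frac{\kappa(T+M+\nu)}{\theta_*}} .
\]
Fix $L$ so large that the terms $CM/\sqrt L$ are absorbed in \eqref{red}. By Young's inequality and $\kappa\le\nu/\alpha$,
\begin{equation}\label{long}
M\le C\big(\E(0)+\sqrt{\kappa(T+\nu)}\big).
\end{equation}
If instead $\delta>\theta_*$, then $M^2\le C\nu\kappa$ and \eqref{long} holds again.

It remains to treat $T\le c_1\nu$ for a small constant $c_1$. Here we let the weight move with the gas, in the spirit of \cite{KVW}. On $[-\ell,\ell]$ set
\[
\Theta=\theta_L+(\theta_R-\theta_L)\frac{W(x,t)}{W(\ell,t)},\qquad W(x,t)=\int_{-\ell}^x\min(\tau,1).
\]
Jensen's inequality gives $W(\ell,t)\ge cM$. Hence
\[
\int\rho\Theta_x^2\,dx\le\frac CM,\qquad
|\Theta_t|\le\frac CM\int_{-\ell}^\ell|v_x|\one_{\{\tau<1\}}dx\le C\Big(\frac1{\nu M}\int\sigma\,dx\Big)^{1/2}.
\]
Now \eqref{red} becomes $M\le C\E(0)+C\sqrt{\kappa T}+CM\sqrt{T/\nu}$, and the last term is absorbed. This proves Theorem \ref{T1}.\qed

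\begin{remark}\label{R}
Let $p=\theta/\tau+A\tau^{-\gamma}$ with $A>0$ and $\gamma\ge1$, and let $C_v$ be constant. The proof of Lemma \ref{L1} works for every $\nu\ge0$, with $\tau p\le C(1+\eta)$ in place of $\theta$. Since $\rho\le1+p/A$, \eqref{red} gives $\E(t)\le C(\E(0)+\sqrt{\kappa(t+\nu+\kappa)})$.
\end{remark}

\section{Proof of Theorem \ref{T2}}

Consider a sequence of solutions along which $\E(0)/\sqrt{\kappa t}+\nu/t\to0$. It suffices to prove the conclusion along a subsequence, and we suppress the index. Dilating $x,t,\kappa,\nu$ by a common factor, we may assume that the time in the statement is $1$. Then $\nu\to0$ and $\ep=\sqrt\kappa\to0$. By Theorem \ref{T1}, the lemmas of Section 2 apply with $T=1$ and $M=C\ep$. In \eqref{par} we now let $L\to\infty$ so slowly that $\delta\le\theta_*$.

We take $x/\ep$ as the new space variable, still denoted by $x$, and redefine $q=\rho\theta_x$ and $J=q/\theta$. The functions $G$ and $\sigma$ keep their values, and all integrals, including $\E$, refer to the new variable. On $Q=\R\times(0,1)$,
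\[
\ep\tau_t=v_x,\qquad\ep v_t=G_x,\qquad\ep c_v\theta_t=\ep q_x+Gv_x,
\]
\begin{equation}\label{bds}
\E(t)\le C\sqrt t+o(1),\qquad\iint\sigma\le C,\qquad\sigma_0:=\frac{\rho v_x^2}\theta+\frac{\rho\theta_x^2}{\theta^2}\le C\sigma .
\end{equation}
Below, ``local'' refers to the variable $x$. By Lemma \ref{L1}, $\int_0^1\!\int_Ip\le C$ for all unit intervals $I$. So $G+p\to0$ in $L^1_{loc}$, by \eqref{Gp}. Adding the identity in \eqref{Lam} to the entropy equation gives, for $\tilde s=s+c_v\Lambda$,
\begin{equation}\label{ts}
\tilde s_t=((1-\psi)J)_x+\Sigma+\frac{\psi G}\nu,\qquad
\Sigma=(1-\psi+\theta\psi')\sigma_\kappa+(1-\psi)\sigma_\nu+\frac{\psi p}\nu .
\end{equation}
Here $\Sigma\ge0$ by the convexity of $\psi$, and $\Sigma=\sigma$ where $\theta\ge\theta_*$. By \eqref{cold}, $\iint\Sigma\le C$, and $\nu^{-1}\int_0^t\!\int\zeta\psi G\to0$ uniformly in $t$ for each bounded Lipschitz function $\zeta(x)$.

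By \eqref{bds}, a subsequence of $(\tau,\theta,v,v_x,\theta_x)$ generates a Young measure of probabilities on $(0,\infty)^2\times\R^3$. We denote its averages by $\av{\cdot}$.

\medskip\noindent{\bf Step 1. Equi-integrability.}
Call a time \emph{$N$-good} if $\int\sigma_0\,dx\le N$. The other times have measure at most $C/N$. At $N$-good times, $\log\theta$, and then $v$, are bounded in $W^{1,1}_{loc}$ by the Cauchy--Schwarz inequality. Since $\E\le C$ at all times, the functions $\theta$, $\log\theta$ and $v^2$ are locally equi-integrable. In particular $\Lambda\to0$ in $L^1_{loc}$.

Next let $g=\min(1,\log_+\rho/\log K)$, let $\chi$ be a cut-off around a unit interval, and put $\bar g(t)=\int\chi g/\int\chi\le C/\log K$. Test the momentum equation with $\Psi=\int_{-\infty}^x\chi(g-\bar g)$. Since $\ep|\Psi_t|\le C(\log K)^{-1}\int\chi\sqrt{p\sigma_0}\,dx$, we find
\[
\limsup\iint\chi\,p\,\one_{\{\rho>K\}}\le C/\log K ,
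\]
uniformly with respect to the interval. As $p\le K\theta$ where $\rho\le K$, the pressure is locally equi-integrable. The momentum equation then gives $\av p_x=0$. Moreover $|p-1|\le CK(\eta+\sqrt\eta)$ where $\rho\le K$, and $\av\eta\in L^1(Q)$. Sending the interval to infinity and then $K\to\infty$, we conclude that
\begin{equation}\label{p1}
\av p=1 .
\end{equation}

We apply Lemma \ref{L2} twice more. First take the same $\delta$ and $n$, $y=1$, and $z=(1-\theta/\theta_0)_+$ with $\theta_0$ small and fixed. By \eqref{psi},
\[
\limsup\iint(1-\psi)\rho\,\one_{\{\theta<\theta_0/2\}}\le C/\log^2\theta_0 .
\]
Hence $(1-\psi)\rho$ and $(1-\psi)J$ are locally equi-integrable, and $(1-\psi)J\rightharpoonup\av J$. Second, take $\delta=0$, $z=(1-\theta^*/\theta)_+$ with $\theta^*=2\max\bar\theta$, and $y=1+K\theta/(K+\theta)$. For each $K$ we may eventually use $m=CM$ and $n=M$. By Fatou's lemma, and letting $K\to\infty$, the two applications give
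\begin{equation}\label{ends}
\av{\rho\one_{\{\theta<\theta_0/2\}}+\rho\theta^2\one_{\{\theta>2\theta^*\}}}\in L^1(Q).
\end{equation}

\medskip\noindent{\bf Step 2. Strong convergence of the entropy.}
Let $\phi_h$ be an even mollifier, $\chi$ a cut-off, and $k=\chi(x_1)\chi(x_2)\phi_h(x_1-x_2)$. With $V=\int_{x_2}^{x_1}v$, two integrations by parts give
\[
\ep\frac d{dt}\int_{\R^2}k\tau_1V=\int_{\R^2}\Big[k\tau_1(G_1-G_2)-\frac k2(v_1-v_2)^2-v_1V(\partial_{x_1}+\partial_{x_2})k\Big].
\]
The last term contributes $O(\sqrt h)$. Recall that $\tau G=\nu\tau_t-\theta$ and that $G+p\to0$ in $L^1_{loc}$. The symmetrization of $\tau_1p_2-\theta_1$ is
\[
\tfrac12\big(\sqrt{\tau_1p_2}-\sqrt{\tau_2p_1}\big)^2-\tfrac12\big(\sqrt{\theta_1}-\sqrt{\theta_2}\big)^2 .
\]
Splitting into $N$-good and other times shows that $\int_0^1\!\int_{\R^2}k(|v_1-v_2|^2+|\theta_1-\theta_2|)\to0$ as $h\to0$, uniformly along the sequence. Therefore
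\begin{equation}\label{two}
\lim_{h\to0}\ \limsup\int_0^1\!\!\int_{\R^2}k\big(\sqrt{\tau_1p_2}-\sqrt{\tau_2p_1}\big)^2=0 .
\end{equation}
The square is at least $\sqrt{\theta_1\theta_2}\,|r_1-r_2|^2$, where $r=\log(\tau/\sqrt\theta)$. Using good times again, we get $\lim_{h\to0}\limsup\|s-\phi_h*s\|_{L^1_{loc}}=0$. For fixed $h$, the sequence $\phi_h*\tilde s$ is compact in $L^1_{loc}$ by \eqref{ts} and Helly's theorem. So $s$ and $\tilde s$ converge in $L^1_{loc}$ to a function $S$, and
\begin{equation}\label{Seq}
S_t=\av J_x+\mu,\qquad\mu\ge\av{\tau J^2},
\end{equation}
where the finite measure $\mu$ is the limit of $\Sigma$ on $Q$. The Young measure is carried by the set $\tau\theta^{c_v}=e^S$, on which $p=e^{-S}\theta^{c_p}$. Thus \eqref{p1} becomes
\begin{equation}\label{eS}
e^S=\av{\theta^{c_p}} .
\end{equation}

For $\theta_0/2\le\theta\le2\theta^*$, the quantity $\rho(\theta-\bar\theta)^2$ is at most $C\eta$ where $S\ge\bar s-1$. On the remaining set, which has finite measure, it is at most $Cp$. Together with \eqref{p1} and \eqref{ends}, this gives
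\begin{equation}\label{mom}
\av{\rho(\theta-\bar\theta)^2}\in L^1(Q),\qquad\av{\rho(1+\theta)^2}\in L^1(Q)+L^\infty(Q).
\end{equation}

\medskip\noindent{\bf Step 3. Absence of vacuum.}
Let $F(v,\theta)$ have bounded derivatives and vanish for large $\theta$. We pass to the limit in the rescaled form of \eqref{chain}. For bounded $\theta$, the function $p(|v_x|+|\theta_x|)\le C\sqrt{p\sigma_0}$ is equi-integrable, while $(|G+p|+\ep|q|)(|v_x|+|\theta_x|)\le C\sqrt\nu\,\sigma$. Hence
\begin{equation}\label{stat}
\av{pF_v}_x=\av{p(F_{vv}-F_\theta/c_v)v_x+pF_{v\theta}\theta_x}.
\end{equation}
Let $\beta(v)=\sqrt K\tanh(v/\sqrt K)$. Let $a(\theta)\in[0,1]$ be smooth, equal to $1$ on $[1/K,K]$ and supported in $[1/(2K),2K]$, with $|\theta a'|\le C$. Then
\begin{equation}\label{dom}
\theta a|\beta''|+|\beta|(1-a+|\theta a'|)\le C(\theta^{1/2}+\theta^{-1/2}),
\end{equation}
and the left side tends to $0$ pointwise as $K\to\infty$.

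For $F=\beta a$, the integrand on the right of \eqref{stat} tends to $0$ and is dominated by $C(1+\theta)\sqrt{\rho\sigma_0}$. By \eqref{p1} and \eqref{mom}, $\av{p\beta'a}\to1$ in $L^1(0,1;W^{1,1}_{loc})$. But $\av{p\beta'a}\le e^{-S}(2K)^{c_p}$. So for almost every $t$, the function $S(\cdot,t)$ is locally bounded above.

We deduce that $\tau$ is locally equi-integrable. Let $I$ be a bounded interval, and let $\chi=1$ on a bounded neighborhood $I'$ of its closure. The set $E_N$ of times at which $S\le N-1$ on $I'$ satisfies $|E_N|\to1$. For fixed small $h$, consider the $N$-good times in $E_N$ at which
\[
|\{x\in I':s>N\}|\le(2\|\phi_h\|_\infty)^{-1}.
\]
By Step 2, the remaining times have measure at most $1-|E_N|+C/N+o(1)$. At the selected times, $\int k\one_{\{s_2\le N\}}dx_2\ge1/2$ for $x_1\in I$. Also, there are $\tau_N,c_N>0$, independent of $h$, such that the square in \eqref{two} is at least $c_N\tau_1$ whenever $s_2\le N$ and $\tau_1>\tau_N$. Letting $h\to0$ in \eqref{two} gives
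\[
\limsup\int_0^1\!\!\int_I\tau\one_{\{\tau>\tau_N\}}\le C(1-|E_N|+1/N),
\]
which proves the claim.

It follows that $v_x$ and $\theta_x$ are locally equi-integrable on sets where $\theta$ is bounded. Hence
\begin{equation}\label{cr}
\av A_x=\av{A_vv_x+A_\theta\theta_x}
\end{equation}
if $A(v,\theta)$ is bounded in $C^1$ and vanishes for $\theta$ outside a compact subset of $(0,\infty)$.

Now fix $t$ outside a null set. Since $\tau\le e^{2S}\rho$ for $\theta\ge1$, the average of $(1+\theta)\sqrt{\tau\sigma_0}$ is locally integrable in $x$. So is the average of $\theta^{c_p-1}|\theta_x|=e^S|q|$. Inserting the cut-off $a$ and using dominated convergence, we extend \eqref{cr} to $A=\theta$, to $A=\theta^{c_p}$, and to $A=A(v)$ with bounded derivative (first for bounded $A$). By \eqref{eS}, $(e^S)_x=c_pe^S\av q$. Therefore $S(\cdot,t)\in W^{1,1}_{loc}$ and, by \eqref{mom},
\begin{equation}\label{Sx}
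S_x=c_p\av q\in L^1(Q)+L^2(Q).
\end{equation}

\medskip\noindent{\bf Step 4. No sound is trapped.}
Put $\vartheta=e^{S/c_p}$ and define the acoustic energy
\[
f=\tfrac12\av{v^2}+c_p(\vartheta-\av\theta).
\]
By \eqref{eS} and Jensen's inequality, both terms are nonnegative, and $f=0$ forces $(\tau,v,\theta)=(\vartheta,0,\vartheta)$ almost surely. Since $c_p\vartheta\le\tau+c_v\theta$, we have $f\le C\av{\eta+\sqrt\eta}$. So for almost every $t$,
\begin{equation}\label{fR}
\int_0^Rf\,dx\le C\sqrt R\qquad(R\ge1).
\end{equation}

Take $F=\beta a\theta^{-c_v}$ in \eqref{stat} and multiply by $e^S$. With \eqref{cr}, this gives
\begin{multline*}
\av{\theta a\beta'}_x-S_x\av{\theta a\beta'}-\Big\langle\int_0^v\beta\Big\rangle_x\\
=\av{[\theta a\beta''+\beta(a-1-\theta a'/c_v)]v_x}+\av{\beta'(\theta a'-c_va)\theta_x}.
\end{multline*}
By \eqref{dom}, the integrands on the right are dominated by $C(1+\theta)\sqrt{\tau\sigma_0}$. Letting $K\to\infty$, we obtain $\av{c_p\theta-v^2/2}_x=S_x\av\theta$. Equivalently,
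\begin{equation}\label{ode}
f_x=(\vartheta-\av\theta)S_x,\qquad\text{so that}\qquad|f_x|\le|S_x|\,f .
\end{equation}

To use \eqref{ode} we need to bound the variation of $S$ at infinity. Put $d=1/(c_p\theta_R)$. By \eqref{Seq} and \eqref{Sx},
\[
S_t-dS_{xx}=B_x+\mu,\qquad B=\av{J(1-\theta/\theta_R)},
\]
and $B$ is integrable on $\{x>0\}$ by \eqref{mom}. Let $\chi$ be smooth, with $\chi=0$ for $x<0$ and $\chi=1$ for $x>1$. The function $\xi=\chi(S-s_R)\in L^\infty(0,1;L^1+L^2)$ has zero initial value by \eqref{bds}. It solves the heat equation with source $(\chi B)_x$ plus a finite measure.

Given $b>0$, write $\chi B$ as a test function plus a remainder $B'$ with $\|B'\|_{L^1}\le b$. By Duhamel's formula, $\xi_x$ is the sum of a function in $L^1(Q)$ and
\[
g=\partial_x^2(\partial_t-d\partial_x^2)^{-1}B' .
\]
This parabolic singular integral is of weak type $(1,1)$ \cite{FR}, that is, $|\{|g|>\lambda\}|\le Cb/\lambda$ for all $\lambda>0$. Also $g\in L^1+L^2$ by \eqref{Sx}. Hence
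\[
\int_0^1\!\!\int_0^R|g|\le1+\int_{1/R}^1\frac{Cb}\lambda\,d\lambda+\iint(|g|-1)_+\le Cb\log R+C_b .
\]
Since $b$ is arbitrary, $\int_0^1\!\int_0^R|S_x|=o(\log R)$. So for almost every $t$ we have $\int_0^R|S_x|\,dx\le\frac14\log R$ for arbitrarily large $R$. For these $R$, \eqref{ode} gives $f\ge f(0,t)R^{-1/4}$ on $[0,R]$. This contradicts \eqref{fR} unless $f(0,t)=0$, and then $f(\cdot,t)\equiv0$ by \eqref{ode}. We conclude that
\begin{equation}\label{strong}
\tau\to\vartheta,\qquad\theta\to\vartheta,\qquad v^2\to0\qquad\text{in }L^1_{loc}.
\end{equation}

\medskip\noindent{\bf Step 5. Identification of the limit.}
Put $u=\log\vartheta$, $\bar u=\log\bar\theta$ and $j=\av J$. By \eqref{Seq}, \eqref{Sx} and \eqref{strong},
\begin{equation}\label{ueq}
c_pu_t=j_x+\mu,\qquad j=u_x/\vartheta,\qquad\mu\ge\vartheta j^2 .
\end{equation}
In particular $(\vartheta^{-1/2})_x\in L^2(Q)$. Together with the entropy bound, this gives $\sup_x\vartheta^{-1}\in L^1(0,1)$ and $j\in L^1(0,1;L^2)$. Thus $u-\bar u$ has bounded variation with values in $H^{-1}(\R)$, and it tends to $0$ as $t\to0$.

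We first bound $\vartheta$ from below. For a constant $u_*<\min\bar u$, let
\[
\Xi(t)=\sup_{0\le\varphi\in H^1}\int\Big(\varphi(u_*-u)-\frac{\varphi^2+\varphi_x^2}2\Big)dx .
\]
This is half the squared $H^{-1}$ distance from $u-\bar u$ to the convex set $\{w\ge u_*-\bar u\}$. As a function of $u$, it is nonincreasing and has the Lipschitz gradient $-\varphi$, where $\varphi$ is the maximizer. Moreover $\Xi=\frac12\|\varphi\|_{H^1}^2$. For almost every $t$, $u$ is continuous and tends to $\bar u$ at infinity. The maximizer then solves the obstacle problem $\varphi_{xx}=(\varphi+u-u_*)\one_{\{\varphi>0\}}$ and has compact support. Since $\mu\ge0$ and $j=-(e^{-u})_x$, we have in the sense of distributions
\[
c_p\Xi'\le\int\varphi_xj\,dx=\int_{\{\varphi>0\}}(\varphi+u-u_*)(e^{-u}-e^{-u_*})\,dx\le2\,\Xi\,\sup_x\vartheta^{-1}.
\]
For the last inequality, note that the integrand is positive only if $0<u_*-u<\varphi$, and is then at most $\varphi^2e^{-u}$. Gronwall's lemma gives $\Xi=0$. Hence $\vartheta\ge\min\bar\theta$ and $j\in L^2(Q)$.

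We may now multiply $c_pu_t\ge j_x+\vartheta j^2$ by $\vartheta_K=\min(\vartheta,K)\in L^2(0,1;H^1_{loc})$. To do so, integrate over $(t,t+h)$, multiply by $\vartheta_K(t)$, use the convexity of $\Gamma_K(u)=\int_0^u\min(e^r,K)\,dr$, and let $h\to0$. Since $(\vartheta_K)_xj\le\vartheta_K\vartheta j^2$, the result is $c_p\Gamma_K(u)_t\ge(\vartheta_Kj)_x$. As $K\to\infty$,
\[
\lambda:=c_p\vartheta_t-u_{xx}\ge0 .
\]

Let $\Theta(x)$ be a fixed weight as in Section 2, and put $e_\Theta=c_p[\vartheta-\bar\theta-\Theta(u-\bar u)]$. By \eqref{ueq},
\[
\partial_te_\Theta=((\vartheta-\Theta)j)_x+\Theta_xj-\Theta\mu+\lambda .
\]
The flux is in $L^1(Q)$, because $(\vartheta-\bar\theta)^2/\vartheta\le C\av\eta$. Hence, for almost every $t$,
\begin{equation}\label{en}
\int e_\Theta(t)\,dx+\int_{\R\times(0,t)}\Theta\,d\mu=\int_0^t\!\!\int\Theta_xj+\lambda(\R\times(0,t)).
\end{equation}
On the other hand, \eqref{ts} and the conservation law for $H$ give
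\[
\int[H-\bar H-\Theta(\tilde s-\bar s)](t)\,dx+\int_0^t\!\!\int\Theta\Sigma=\int_0^t\!\!\int\Theta_x(1-\psi)J+o(1).
\]
For large $|x|$ the first integrand is $\eta-c_v\bar\theta\Lambda\ge0$. Passing to the limit with \eqref{strong} shows that the left side of \eqref{en} is at most $\int_0^t\!\int\Theta_xj$. Therefore $\lambda=0$, and $\vartheta$ solves \eqref{prof} with $\kappa=1$.

Uniqueness follows from Oleinik's classical argument. The function $Z=\int_0^t\log(\vartheta/\theta^c)$ satisfies $Z_{xx}=c_p(\vartheta-\theta^c)\in L^\infty_t(L^1+L^2)$ and $Z_t\in L^1_t(L^2\cap L^\infty)$. Multiplication by $Z_t$ gives
\[
\frac12\int Z_x^2(x,t)\,dx+c_p\int_0^t\!\!\int(\vartheta-\theta^c)\log\frac\vartheta{\theta^c}=0,
\]
so $\vartheta=\theta^c$.

\medskip\noindent{\bf Step 6. Convergence of the relative entropy.}
Since $\theta^c$ is smooth for $t>0$, we have $\mu=\vartheta j^2$, and \eqref{en} holds up to $t=1$. By \eqref{W} and the first inequality of \eqref{ultra},
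\[
\E_\Theta(1)+\iint\Theta\sigma\le\iint\Theta_x(1-\psi)J+o(1).
\]
Lower semicontinuity and \eqref{en} give $\limsup\E_\Theta(1)\le\int e_\Theta(1)\,dx$. Because $|s-\bar s|\le C(\eta+\sqrt\eta)$, we can let $\Theta-\hat\theta\to0$ in $L^1\cap L^\infty$ in this inequality. But
\[
\E_{\hat\theta}(1)-\int e_{\hat\theta}(1)\,dx=\int\eta(U|U^c)(x,1)\,dx ,
\]
so the right side tends to zero. Finally, at $t=1$,
\[
\E=\int\eta(U|U^c)\,dx+c_*+\int(\hat\theta-\bar\theta)\big(s-s(U^c)\big)\,dx\longrightarrow c_* .
\]
Returning to the original variables proves Theorem \ref{T2}.\qed

\end{document}
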